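\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\perm}{\mathfrak{S}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Leading coefficients and symmetric powers of tautological bundles
on Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
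We give a short proof of Scala's structure theorem, which determines, for
$n\le 2$ or $k\le 4$, the graded sheaves of a natural filtration on the
Hilbert--Chow direct image of the symmetric power $S^kL^{[n]}$ of a
tautological bundle. Local sections of all the symmetric powers form an algebra
of polynomials, and the graded sheaves consist of their leading coefficients.
Division by a monic polynomial shows that these coefficients vanish to the
required order along the diagonals, and products of multilinear polynomials
provide the lifts. The proof uses only classical facts about the Hilbert scheme.
It also covers $n=3$ and every $k$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a line bundle $L$ on a smooth quasi-projective complex surface $X$ and an
integer $n\ge1$. The Hilbert scheme $X^{[n]}$ carries the tautological bundle
$L^{[n]}$, with fibre $H^0(Z,L|_Z)$ at a subscheme $Z$. This note concerns the
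direct images $\mu_*S^kL^{[n]}$ under the Hilbert--Chow morphism
$\mu:X^{[n]}\to S^nX$.

Symmetric powers of tautological bundles arose in Danila's work on strange
duality \cite{Dan00}. Scala \cite{Sca09} approached them through the derived
equivalence of Bridgeland, King, Reid and Haiman \cite{BKR01,Hai01}. Krug
\cite{Kru14} and Scala \cite{Sca15} then described the images of tensor and
symmetric powers under this equivalence by vanishing conditions along the
diagonals. The main result of \cite{Sca15} extracts from that description a
filtration with explicit graded sheaves, which we now recall.

Put $G=\perm_n$. Let $\pi:X^n\to S^nX$ be the quotient map, $I_{ij}$ the ideal
of the diagonal $\Delta_{ij}=\{x_i=x_j\}$, $L_i$ the pull-back of $L$ from the
$i$-th factor, and $V_L=\bigoplus_iL_i$. Let $p_n(k)$ be the set of partitions
$\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ of $k$. We write $l(\lambda)$ for
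the number of nonzero parts, $G_\lambda$ for the stabilizer of $\lambda$, and
$L^\lambda=\bigotimes_iL_i^{\lambda_i}$. Away from the diagonals, $L^{[n]}$
pulls back to $V_L$. Since the diagonals have codimension two, this gives an
embedding
\[
\mu_*S^kL^{[n]}\subseteq(\pi_*S^kV_L)^G=\bigoplus_{\lambda\in p_n(k)}\cL^\lambda,
\qquad \cL^\lambda:=(\pi_*L^\lambda)^{G_\lambda}.
\]
Scala's filtration, which decreases along the reverse lexicographic order, is
\[
\cW^\lambda:=\mu_*S^kL^{[n]}\cap\bigoplus_{\nu\le_{\rm lex}\lambda}\cL^\nu .
\]

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it Suppose that $n\le3$ or $k\le4$. For every
$\lambda\in p_n(k)$, the projection to $\cL^\lambda$ induces an isomorphism
\[
\gr^{\cW}_\lambda\mu_*S^kL^{[n]}\;\simeq\;\cL^\lambda(-2\lambda\Delta):=
\pi_*\Big(L^\lambda\otimes\bigcap_{i<j}I_{ij}^{2\lambda_j}\Big)^{G_\lambda}.
\]}

Scala's theorem \cite[\S\S4.1--4.3]{Sca15} is the case where $n\le2$ or $k\le4$.
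In that range the parts $\lambda_2,\dots,\lambda_{l(\lambda)}$ have a common
value $m_\lambda$ (taken to be $0$ if there are none), and he denotes the right
hand side by $\cL^\lambda(-2m_\lambda\Delta)$. His proof, the only one we know
of, begins by computing all the higher differentials of an equivariant spectral
sequence. It then treats $n=2$ by the positivity of certain Toeplitz matrices,
and $k=3,4$ by writing down and checking lifts one partition at a time. The
partition $(2,1,1)$ also requires Haiman's theorem on powers of the ideal of the
big diagonal.

Our proof considers all $k$ together and uses the multiplication of sections.
Locally, a section of $\mu_*S^kL^{[n]}$ is an invariant polynomial of degree $k$
in variables $t_1,\dots,t_n$, subject to one condition for each diagonal
(Proposition \ref{prop:model}), and $\gr^\cW_\lambda$ is a module of leading
coefficients. The exponent $2\lambda_j$ appears as the degree of the monic
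polynomial $z^{\lambda_j}(z-1)^{\lambda_j}$ (Proposition \ref{prop:upper}).
Conversely, a leading coefficient for a one-column partition is lifted by
symmetrization, and lifts for other partitions are sums of products of these
(Proposition \ref{prop:lower}). These arguments work for all $n$ and $k$, and
they trap $\gr^\cW_\lambda$ between the invariants of two ideals. The ideals are
visibly equal when $l(\lambda)\le2$, and a short induction shows that they are
equal when $l(\lambda)=3$ (Lemma \ref{lem:three}). We need no derived
categories, no spectral sequences and none of Haiman's theorems.

Several ingredients have earlier sources. The reduction to subschemes with at
most one double point, and Lemma \ref{lem:taut}, go back to Danila \cite{Dan01}.
Proposition \ref{prop:model} restates the descriptions of Krug and Scala in terms
of polynomials, with a direct proof. Multiplying one factor for each column is
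the device of Gauss's proof of the fundamental theorem on symmetric polynomials,
and some of Scala's explicit lifts are such products written in components.
Lexicographic filtrations with vanishing orders $2\min(\lambda_i,\lambda_j)$ are
familiar from the work of Feigin and Stoyanovsky \cite{FS93}. For $X=\C^2$, Lemma
\ref{lem:three} is due to Haiman \cite{Hai01} when the exponents are equal and to
Turner \cite{Tur23} in general; we prove it from scratch.

\section{The geometric setting}

\subsection{The tautological bundle over a big open set}

Let $X^n_{**}\subseteq X^n$ be the open set of $n$-tuples with at least $n-1$
distinct entries, and $X^{[n]}_{**}\subseteq X^{[n]}$ the open set of subschemes
whose support has at least $n-1$ points. The diagonals are pairwise disjoint in
$X^n_{**}$. Let $p:B\to X^n_{**}$ be their blow-up, with exceptional divisors
$E_{ij}$. We use two classical facts (\cite{Fog68,Fog73}; see
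\cite[\S6]{Bea83}).
\begin{enumerate}
\item[(F1)] $X^{[n]}$ is smooth, and the complement of $X^{[n]}_{**}$ has
codimension at least two.
\item[(F2)] The map sending $n$ distinct points to the subscheme they form
extends to a morphism $q:B\to X^{[n]}_{**}$, which is the quotient by $G$.
\end{enumerate}

\begin{lemma}\label{lem:taut}
The bundle $q^*L^{[n]}$ is the subsheaf of $p^*V_L$ formed by the sections
$(a_1,\dots,a_n)$ such that $a_i=a_j$ on $E_{ij}$ for all $i<j$.
\end{lemma}

\begin{proof}
Let $Z\subseteq B\times X$ be the pull-back of the universal subscheme, so that
$q^*L^{[n]}$ is the direct image of $\cO_Z\otimes L$ on $B$. Over a dense open
subset of $B$, the scheme $Z$ is the disjoint union of the graphs $\Gamma_i$ of
the $n$ projections $B\to X$. Hence $Z$ contains every $\Gamma_i$, and
$\cO_Z\to\bigoplus_i\cO_{\Gamma_i}$ is injective because $Z$ is flat over $B$.
Thus $Z=\bigcup_i\Gamma_i$ as schemes. No three graphs meet, and
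$\Gamma_i\cap\Gamma_j$ projects isomorphically onto the scheme
$p^{-1}(\Delta_{ij})=E_{ij}$. The claim follows from the exact sequences
$0\to\cO_{\Gamma_i\cup\Gamma_j}\to\cO_{\Gamma_i}\oplus\cO_{\Gamma_j}
\to\cO_{\Gamma_i\cap\Gamma_j}$.
\end{proof}

\subsection{Sections as polynomials}

The projection to $\cL^\lambda$ embeds $\gr^\cW_\lambda$ in $\cL^\lambda$. The
theorem therefore asserts the equality of two coherent subsheaves of
$\cL^\lambda$, which is a local question. Every finite subset of $X$ lies in an
affine open set $U$, and we can make $L|_U$ trivial by removing the zeros of a
section that does not vanish on the finite set. The affine open sets $S^nU$ so
obtained cover $S^nX$, and $\mu^{-1}(S^nU)=U^{[n]}$. It is thus enough to compare
global sections in the following situation.

\begin{notation}\label{not:affine}
Assume that $X=\Spec R$ and $L=\cO_X$. Put $P=R^{\otimes n}$ and regard the
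$I_{ij}$ as ideals of $P$. If $t_i$ denotes the generator of $L_i$, then
\[
\bigoplus_{k\ge0}H^0(X^n,S^kV_L)=P[t]:=P[t_1,\dots,t_n].
\]
The group $G$ permutes the factors of $P$ and the variables $t_i$ simultaneously.
\end{notation}

\begin{definition}
A polynomial $F\in P[t]$ is \emph{admissible} if, for all $i<j$, the substitution
$t_i=s-z$, $t_j=z$ turns it into $\sum_r g_rz^r$, where each $g_r$ is a
polynomial in $s$ and the remaining variables $t_l$ with coefficients in
$I_{ij}^r$.
\end{definition}

\begin{proposition}\label{prop:model}
The subalgebra $M:=\bigoplus_kH^0(X^{[n]},S^kL^{[n]})$ of $P[t]$ consists of the
$G$-invariant admissible polynomials.
\end{proposition}

\begin{proof}
By (F1) and (F2),
\[
H^0(X^{[n]},S^kL^{[n]})=H^0(X^{[n]}_{**},S^kL^{[n]})=H^0(B,S^kq^*L^{[n]})^G .
\]
Also $H^0(B,\cO_B)=H^0(X^n_{**},\cO)=P$. So the sections of $S^kp^*V_L$ are the
forms $F\in P[t]$ of degree $k$, and we must decide which of them lie in the
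subsheaf $S^kq^*L^{[n]}$. There is no condition away from the exceptional
divisors. Near a point of $E_{ij}$, with local equation $e$, Lemma \ref{lem:taut}
shows that $q^*L^{[n]}$ has the basis
\[
s=t_i+t_j,\qquad ez=et_j,\qquad t_l\quad(l\ne i,j).
\]
The condition on $F=\sum_r g_rz^r$ is therefore that the coefficients of $g_r$
vanish to order at least $r$ along $E_{ij}$. Since $\Delta_{ij}$ is smooth, an
element of $P$ does so exactly when it belongs to $I_{ij}^r$.
\end{proof}

\begin{remark}\label{rem:compare}
Scala defines $\cW^\bullet$ on a subsheaf $\mathcal{E}^{k-1}(n,k)$ of
$(\pi_*S^kV_L)^G$. We check that it is the same subsheaf as ours. Let
$D_{ij}=\partial/\partial t_j-\partial/\partial t_i$, which is
$\partial/\partial z$ in the variables above. A form $F$ of degree $k\ge1$ is
admissible if and only if
\begin{equation}\label{eq:diff}
D_{ij}^rF\in I_{ij}^r[t]\qquad\text{for all $i<j$ and $1\le r\le k$.}
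\end{equation}
If $F=\sum_\alpha f_\alpha t^\alpha/\alpha!$, the coefficients of $D_{ij}^rF$ are,
up to nonzero constants, the $r$-th differences of the symmetric tensor
$(f_\alpha)$ defined in \cite[\S3.4]{Sca15}. Thus $\mathcal{E}^{k-1}(n,k)$ is cut
out by the conditions \eqref{eq:diff} with $r\le k-1$. For invariant $F$ these
imply the last one. Indeed, $D_{ij}^kF$ then lies in $I_{ij}^{k-1}$, and the
transposition $(ij)$ multiplies it by $(-1)^k$ but acts on
$I_{ij}^{k-1}/I_{ij}^k$ by $(-1)^{k-1}$.
\end{remark}

\section{The graded sheaves of the filtration \texorpdfstring{$\cW^\bullet$}{W}}

\begin{notation}
We keep Notation \ref{not:affine} and write $F_\alpha\in P$ for the coefficient
of $t^\alpha$ in $F$. For $\lambda\in p_n(k)$ set
\begin{gather*}
W^\lambda:=\{F\in M \text{ homogeneous of degree } k \;:\;
F_\alpha=0\text{ for all }\alpha>_{\rm lex}\lambda\},\\
C_\lambda:=\{F_\lambda: F\in W^\lambda\}\subseteq P^{G_\lambda},\qquad\qquad
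K_\lambda:=\bigcap_{i<j}I_{ij}^{2\lambda_j}.
\end{gather*}
\end{notation}

Sorting the entries of $\alpha$ into a partition does not lower $\alpha$
lexicographically. Since $F$ is invariant, it suffices to impose $F_\alpha=0$ for
partitions $\alpha>_{\rm lex}\lambda$. Hence $W^\lambda$ and $C_\lambda$ are the
modules of sections of $\cW^\lambda$ and $\gr^\cW_\lambda$, and our goal is the
equality $C_\lambda=K_\lambda^{G_\lambda}$. Because $M$ is an algebra and the
lexicographic order is compatible with addition, we have
\begin{equation}\label{eq:mult}
C_\lambda\cdot C_\nu\subseteq C_{\lambda+\nu}.
\end{equation}

\subsection{Vanishing of leading coefficients}

\begin{proposition}\label{prop:upper}
For every $\lambda$ we have $C_\lambda\subseteq K_\lambda^{G_\lambda}$.
\end{proposition}

\begin{proof}
Let $F\in W^\lambda$, fix $i<j$, and put $b=\lambda_j$. Let $H\in P[t_i,t_j]$ be
the coefficient of $\prod_{l\ne i,j}t_l^{\lambda_l}$ in $F$. It is a form of
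degree $\lambda_i+b$. A term of $H$ of degree less than $b$ in $t_j$ would have
degree greater than $\lambda_i$ in $t_i$, and would give an exponent
$\alpha>_{\rm lex}\lambda$ in $F$. So $t_j^b$ divides $H$. As $H$ is invariant
under $(ij)$, so does $t_i^b$. Consequently
\[
h(z):=H(1-z,z)\in P[z]
\]
is divisible by $z^b(z-1)^b$, and its coefficient of $z^b$ is $F_\lambda$.

By admissibility, the image of $h$ in $(P/I_{ij}^{2b})[z]$ has degree less than
$2b$. It is also a multiple of a monic polynomial of degree $2b$, so it is zero.
In particular $F_\lambda\in I_{ij}^{2b}$.
\end{proof}

\subsection{Lifting by products}

For $1\le m\le n$ let $1^m$ be the partition with $m$ parts equal to $1$. Its
stabilizer is $G_m:=\perm_m\times\perm_{n-m}$, and
$K_{1^m}=\bigcap_{i<j\le m}I_{ij}^2$.

\begin{lemma}\label{lem:column}
We have $C_{1^m}=K_{1^m}^{G_m}$.
\end{lemma}

\begin{proof}
One inclusion is Proposition \ref{prop:upper}. Given $f\in K_{1^m}^{G_m}$,
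consider
\[
F=\sum_{\sigma\in G/G_m}\sigma(f\,t_1\cdots t_m).
\]
It is invariant, its monomials are squarefree, and $F_{1^m}=f$. It remains to
see that it is admissible. Write $F=\alpha t_it_j+\beta t_i+\beta't_j+\gamma$,
where $\alpha,\beta,\beta',\gamma$ do not involve $t_i$ or $t_j$. The
coefficients of $\alpha$ lie in $I_{ij}^2$ by the choice of $f$. Moreover
$\beta'=(ij)\beta$ is congruent to $\beta$ modulo $I_{ij}$. The substitution
$t_i=s-z$, $t_j=z$ gives
\[
F=(\beta s+\gamma)+(\alpha s+\beta'-\beta)z-\alpha z^2,
\]
which has the required form.
\end{proof}

\begin{notation}
Let $J_m\subseteq P$ be the ideal generated by the functions of
$x_1,\dots,x_m$ that are alternating under $\perm_m$. Then $J_1=P$. Also
$J_2=I_{12}$, since $I_{12}$ is generated by the differences $f(x_1)-f(x_2)$ with
$f\in R$. With $\lambda_{n+1}=0$, put
\[
Q_\lambda:=\prod_{m=1}^nJ_m^{2(\lambda_m-\lambda_{m+1})}.
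\]
\end{notation}

\begin{proposition}\label{prop:lower}
For every $\lambda$ we have $Q_\lambda^{G_\lambda}\subseteq C_\lambda$.
\end{proposition}

\begin{proof}
For $\lambda=0$ both sides are $P^G$. Otherwise let $c_1,\dots,c_h$ be the lengths
of the columns of $\lambda$, so that $\lambda=1^{c_1}+\dots+1^{c_h}$ and
$Q_\lambda=J_{c_1}^2\cdots J_{c_h}^2$. By \eqref{eq:mult}, $C_\lambda$ contains
the span of products
\[
N:=C_{1^{c_1}}\cdots C_{1^{c_h}}.
\]

We claim that $N$ is an ideal of $P^{G_\lambda}$. The group $G_\lambda$ is the
product of the symmetric groups of the maximal intervals
$T\subseteq\{1,\dots,n\}$ on which $\lambda$ is constant. The symmetric tensors
in $R^{\otimes T}$ are spanned by the products $\prod_{i\in T}f(x_i)$ with
$f\in R$. By Newton's identities, these are polynomials in the sums
$\sum_{i\in T}f(x_i)^r$. The right endpoints of the intervals $T$ are the numbers
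$c_1,\dots,c_h,n$. Hence $P^{G_\lambda}$ is generated as an algebra by the
elements
\[
f(x_1)+\dots+f(x_m),\qquad f\in R,\quad m\in\{c_1,\dots,c_h,n\}.
\]
Each of them is invariant under one of the groups $G_{c_1},\dots,G_{c_h}$. By
Lemma \ref{lem:column}, multiplication by it preserves the corresponding factor
of $N$. This proves the claim.

A product of two alternating functions of $x_1,\dots,x_m$ lies in
$K_{1^m}^{G_m}=C_{1^m}$. So every element of $Q_\lambda$ can be written as
$\sum_e a_eg_e$ with $a_e\in P$ and $g_e\in N$. If the element is
$G_\lambda$-invariant, we may replace each $a_e$ by its average over $G_\lambda$.
The claim then shows that it lies in $N\subseteq C_\lambda$.
\end{proof}

\subsection{Diagonals of three points}

In Scala's range the next lemma is needed only for $\lambda=(2,1,1)$.

\begin{lemma}\label{lem:three}
If $n\ge3$ and $a\ge b\ge0$, then
$I_{12}^a\cap I_{13}^b\cap I_{23}^b\subseteq J_2^{a-b}J_3^b$.
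\end{lemma}

\begin{proof}
{\it Step 1: three points $0,u,v$ in the plane.} In $\C[u_1,u_2,v_1,v_2]$, let
$(u)$, $(v)$, $(u-v)$ be the ideals of the linear subspaces $u=0$, $v=0$, $u=v$.
Let $J$ be the ideal generated by $\delta=u_1v_2-u_2v_1$ and by the products
$\ell(u)\ell(v)\ell(u-v)$, where $\ell$ runs over the linear forms on $\C^2$. We
show by induction on $b$ that
\begin{equation}\label{eq:plane}
K(a,b):=(u)^a\cap(v)^b\cap(u-v)^b\;=\;(u)^{a-b}J^b .
\end{equation}
The inclusion $\supseteq$ and the case $b=0$ are clear. Let $b\ge1$ and let
$f\in K(a,b)$ be homogeneous of degree $d$. Choose linear forms
$\ell_0,\dots,\ell_d$ whose $d$-th powers are a basis of the forms of degree $d$
on $\C^2$. For $w\in\C^2$ and scalars $r,s$ we can expand
\[
f(rw,sw)=\sum_e h_e(r,s)\,\ell_e(w)^d,
\]
where the $h_e$ are forms of degree $d$. The left side is divisible by
$r^as^b(r-s)^b$, hence so is every $h_e$. It follows that
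\[
g:=\sum_e h_e\big(\ell_e(u),\ell_e(v)\big)\in(u)^{a-b}J^b .
\]
Now $f-g$ vanishes at all pairs $(rw,sw)$, that is, on the irreducible quadric
$\delta=0$. So $f-g=\delta f'$ for some $f'$. Since $f-g\in K(a,b)$ and $\delta$
vanishes to order exactly one along each of the three subspaces, we have
$f'\in K(a-1,b-1)$. By induction $f'\in(u)^{a-b}J^{b-1}$, which proves
\eqref{eq:plane}.

{\it Step 2: the surface $X$.} It suffices to prove the inclusion in the local
ring $P_\xi$ at each closed point $\xi\in X^n$. Since $X$ is affine, we can
prescribe the values and differentials of functions at finitely many points. So
there is a morphism $\phi:X\to\C^2$ that is \'etale at $\xi_1,\xi_2,\xi_3$ and
injective on the set $\{\xi_1,\xi_2,\xi_3\}$. The map $X^n\to\C^4$ given by
\[
u=\phi(x_2)-\phi(x_1),\qquad v=\phi(x_3)-\phi(x_1)
\]
is smooth, hence flat, at $\xi$. The components of $\phi(x_i)-\phi(x_j)$ generate
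$I_{ij}P_\xi$ for $i<j\le3$: if $\xi_i=\xi_j$ this holds because $\phi$ is
\'etale there, and otherwise both ideals are the unit ideal. The generators of
$J$ pull back to alternating functions of $x_1,x_2,x_3$, namely the determinant
with rows $(1,\phi(x_i))$ and, up to sign, the Vandermonde determinants of the
$\ell(\phi(x_i))$. Flat extension of ideals commutes with finite intersections,
so \eqref{eq:plane} gives the inclusion in $P_\xi$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:main}
Let $L$ be a line bundle on a smooth quasi-projective complex surface $X$, and
suppose that $n\le3$ or $k\le4$. For every $\lambda\in p_n(k)$, the projection to
$\cL^\lambda$ induces an isomorphism
\[
\gr^\cW_\lambda\mu_*S^kL^{[n]}\simeq\cL^\lambda(-2\lambda\Delta).
\]
\end{theorem}

\begin{proof}
We have reduced the statement to the equality $C_\lambda=K_\lambda^{G_\lambda}$
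for $X$ affine and $L$ trivial. Under the hypothesis, either $\lambda=1^4$ or
$l(\lambda)\le3$. The first case is Lemma \ref{lem:column}. For the second,
Propositions \ref{prop:upper} and \ref{prop:lower} give
\begin{equation}\label{eq:sandwich}
Q_\lambda^{G_\lambda}\subseteq C_\lambda\subseteq K_\lambda^{G_\lambda},
\end{equation}
so it is enough to know that $K_\lambda\subseteq Q_\lambda$. Both ideals equal
$P$ if $l(\lambda)\le1$, and both equal $I_{12}^{2\lambda_2}$ if $l(\lambda)=2$.
If $l(\lambda)=3$, apply Lemma \ref{lem:three} with $a=2\lambda_2$ and
$b=2\lambda_3$.
\end{proof}

\begin{remark}
Let $A$ be a line bundle on $X$, and let $\cD_A$ be the line bundle on $S^nX$ to
which $A^{\boxtimes n}$ descends. By the projection formula,
$\cW^\bullet\otimes\cD_A$ is a filtration of $\mu_*(S^kL^{[n]}\otimes\mu^*\cD_A)$.
In the range of the theorem its graded sheaves are
$\cL^\lambda(-2\lambda\Delta)\otimes\cD_A$. This is the twisted form stated in
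\cite{Sca15}.
\end{remark}

\subsection{Toward arbitrary \texorpdfstring{$n$ and $k$}{n and k}}

Scala expects the formula of Theorem \ref{thm:main} to hold for all $n$ and $k$,
with partitions ordered first by length and then reverse lexicographically
\cite[\S4.4]{Sca15}. We do not prove this in general. The following remarks,
which play no part in the proof above, explain what \eqref{eq:sandwich}
contributes.

\begin{remark}
The inclusions \eqref{eq:sandwich} and Lemma \ref{lem:column} hold for every total
order in which a partition precedes those it strictly dominates. Scala's second
order is of this kind. Indeed, Proposition \ref{prop:upper} uses $F_\nu=0$ only
for partitions $\nu$ strictly dominating $\lambda$. On the other side, our lifts
are sums of products of forms of degrees $c_1,\dots,c_h$ with squarefree
monomials. Such a product has degree at most
$\sum_e\min(r,c_e)=\lambda_1+\dots+\lambda_r$ in any $r$ of the variables, so it
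involves only partitions dominated by $\lambda$. In particular, Scala's
expectation holds for $n=3$ and all $k$.
\end{remark}

\begin{remark}
If $K_\lambda=Q_\lambda$ for $X=\C^2$, the same holds for every smooth affine
surface, by Step 2 of Lemma \ref{lem:three} applied to
$\phi^n:X^n\to(\C^2)^n$ and all $n$ points. For the plane, Haiman proved that
$J_m^d=\bigcap_{i<j\le m}I_{ij}^d$ for all $m$ and $d$
\cite[Corollary 3.8.3]{Hai01}. With this input, \eqref{eq:sandwich} determines
$\gr^\cW_\lambda$ whenever $\lambda_2=\dots=\lambda_{l(\lambda)}$. This covers
$(2,1,1,1)$ and $1^5$, and so gives the expectation for $k=5$ and all $n$. Again
by Haiman's theorem, the equality $K_\lambda=Q_\lambda$ for all $\lambda$ is the
case of even exponents of Turner's product conjecture for generalized Haiman
ideals \cite[\S1.2]{Tur23}. That conjecture therefore implies Scala's expectation
in full.
\end{remark}

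\end{document}
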